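\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\rk}{\operatorname{rk}_s}
\newcommand{\rrk}{\overline{\operatorname{rk}}_s}
\newcommand{\vg}{\check{g}_2}

\begin{document}

\title{The optimal $U_q(\gl(m|n))$ skein bound on the minimal genus of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chrisman, Davis and Poudel bound the virtual genus of a non-split link in $\Sigma\times[0,1]$ by half the symplectic rank of a $U_q(\gl(m|n))$ polynomial. We show that this inequality holds when $\Sigma$ has genus at most one, and fails for all $m,n\ge1$ in every higher genus. We replace it with a stronger bound that is valid for all links, all surfaces and all $m,n$. The $\gl(m|n)$ skein class of a diagram can be destabilized just as a link can, and we prove that this process ends in a unique core. The genus of the core is computable, and it is the largest lower bound that depends only on the skein class and respects destabilization. On some links it exceeds all the symplectic rank bounds at once, by an arbitrarily large amount. For $|m-n|\le1$ we also repair the polynomials themselves. As an application, the bound for $m=n$ is shown to be sharp for alternating links and positive knots.
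\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A virtual link $L$ is a link in a thickened closed oriented surface, taken up to isotopy, homeomorphism, and the addition or removal of handles that miss a diagram. The least genus of a surface carrying $L$ is its \emph{virtual genus} $\vg(L)$. By Kuperberg's theorem \cite{Ku}, repeated destabilization leads to a unique irreducible representative, which has this genus. Lower bounds come from the surface bracket of Dye and Kauffman \cite{DK}, from the underlying flat link (see Turaev \cite{TuV}), and from the Alexander polynomial of Carter, Silver and Williams (CSW) \cite{CSW}.

Chrisman, Davis and Poudel \cite{CDP} extended the last method to quantum supergroups. To a diagram $D$ on $\Sigma$ they attach a \emph{prismatic} $U_q(\gl(m|n))$ polynomial $f^{m|n}_D$, whose exponents lie in $H_1(\Sigma)$. Its \emph{symplectic rank} is the rank of the intersection form on the span of these exponents. Their main theorem \cite[Theorem 6.3.4]{CDP} states that, for non-split links and $m,n\ge1$,
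\begin{equation}\label{eq:cdp}
\rk(f^{m|n}_D)\le 2\,\vg(L).
\end{equation}
The case $m=n=1$ is \cite[Corollary 6.2]{CSW}.

Our aim is to find the best bound that the vector representation of $U_q(\gl(m|n))$ can give through its skein relations. This requires a correction first, because \eqref{eq:cdp} fails in genus at least two for two independent reasons. One is that a destabilization may become possible only after another has been carried out. This affects every pair $(m,n)$. The other is that $f^{m|n}_D$ is computed on a punctured surface, and its symplectic rank can change when the diagram crosses the puncture.

\subsection{Main idea}
A prismatic polynomial is a linear function of the diagram that satisfies a skein relation depending only on $k=m-n$. We therefore work with the class of $D$ in the skein module $\Sk(\Sigma)$ of the closed surface. This class may be a combination of diagrams that all miss some curve, even when the link cannot be moved off that curve. In that case we cut along the curve, cap off, and expand the class again. A geodesic basis of the skein module makes each step effective, and a diamond argument shows that the order of the steps is immaterial. We call the final pair of a surface and a skein element the \emph{core}, and write $\gamma_k(L)$ for its genus.

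Several ingredients have precedents. The diamond argument follows the pattern of \cite{Ku}. Reading off the genus from the curves in a skein expansion is the idea of \cite{DK}. Invariants obtained by reducing to an irreducible object appear in \cite{TuV} and, for $\mathfrak{sl}(3)$, in Kauffman--Manturov \cite{KM}. Przytycki \cite{Pr} proved that the HOMFLYPT skein module of a thickened surface is free; see also Turaev \cite{Tu} and Lieberum \cite{Li}. We need a twisted version of his theorem with a basis adapted to cutting, and we prove it by the integration method of Kalfagianni and Lin \cite{KL}.

\subsection{Main result}
Two more objects enter the statement. The \emph{reduced symplectic rank} $\rrk$ is found by repeatedly dividing out the radical of the intersection form. For $|m-n|\le1$, the polynomial $P^{m|n}_D$ is a version of $f^{m|n}_D$ in which even and odd basis vectors alternate. The polynomial $P^{1|1}_D$ is the CSW polynomial up to normalization.

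\begin{theorem*}
Let $m,n\ge0$ and $k=m-n$. Let $D$ be a diagram of any virtual link $L$, split or not, on any closed oriented surface $\Sigma$. The core of the class of $D$ in $\Sk(\Sigma)$ is a computable invariant of $L$, and
\[
\gamma_k(L)\le \vg(L).
\]
Moreover:
\begin{enumerate}
\item If $\Sigma$ is a torus and $m,n\geq1$, then $\rk(f^{m|n}_D)\le2\gamma_k(L)$.
\item If $|k|\le1$ and $m+n\geq1$, then $\rrk(P^{m|n}_D)\le2\gamma_k(L)$ in every genus.
\item If $k\ne0$, then $\gamma_k(L)$ is at least the genus of the underlying flat virtual link.
\item For every $g\ge2$ there is a diagram with $\gamma_k(L)=\vg(L)=g$ for all $k$, and with $\rk(f^{m|n}_D)=0$ for all $m,n\geq1$.
\end{enumerate}
\end{theorem*}

The first assertion is Theorem \ref{thm:main}, which also makes precise the sense in which $\gamma_k$ is optimal. Items (1)--(4) are Proposition \ref{prop:torus}, Theorem \ref{thm:poly}, Proposition \ref{prop:flat} and Proposition \ref{prop:gap}. They justify the conclusions of \cite{CDP} that are drawn on the torus, or from a $\gl(1|1)$ polynomial of full rank. They do not justify the use of $f^{2|1}$ in genus two.

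\subsection{Application: sharpness}
We prove that $\gamma_0=\vg$ for alternating links and for positive knots. For every $k$, the bound is also sharp when the components are homotopically nontrivial and fill the surface. It is not always sharp: for $|k|\le1$ there are knots of arbitrary virtual genus with $\gamma_k=0$. We do not decide whether equality always holds when $|k|\ge2$, or after taking the maximum over all cables and all $k$. A related statement for the Kauffman bracket, the wrapping number conjecture, was recently disproved by Ren \cite{Re}.

\subsection{Organization}
Section \ref{sec:skein} constructs the geodesic basis. The core and the main bound are treated in Section \ref{sec:core}, and the comparison with symplectic ranks in Section \ref{sec:poly}. Section \ref{sec:ex} contains the counterexamples to \eqref{eq:cdp} and the results on sharpness.

\section{The $\gl(m|n)$ skein module}\label{sec:skein}

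We define the module in Section \ref{sec:def}, find a basis in Section \ref{sec:basis}, and cut it along a curve in Section \ref{sec:cut}. Links are oriented. Surfaces are compact and oriented but may be disconnected, in which case the genus is the sum over the components. Since components can be tubed together, this convention does not change $\vg$.

\subsection{Definition}\label{sec:def}
Let $R$ be the local ring of rational functions in $\mathbb{Q}(q)$ that are regular at $q=1$. Its maximal ideal is generated by $z=q-q^{-1}$. Put
\[
a=q^k,\qquad \delta=\frac{a-a^{-1}}{z},\qquad b=\begin{cases}q&\text{if }k=0,\\1&\text{if }k\ne0.\end{cases}
\]
Then $a\equiv b\equiv1$ and $\delta\equiv k$ modulo $z$, and $b\delta=\delta$. The $R$-module $\Sk(F)$ is generated by the link diagrams on $F$, including the empty one. The relations are isotopy, the second and third Reidemeister moves, and the following.
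\begin{enumerate}
\item[(S1)] $D_+-D_-=zD_0$ for every skein triple.
\item[(S2)] A curl of sign $\epsilon$ contributes the factor $a^\epsilon b$ if it lies to the right of its strand, and $a^\epsilon b^{-1}$ if it lies to the left.
\item[(S3)] $D\sqcup O=\delta D$, where $O$ is a small circle.
\end{enumerate}
With $b=1$ these are the relations of the vector representation of $U_q(\gl(m|n))$. On a framed surface, $b$ can be absorbed by a rotation number. On other surfaces it is needed to accommodate the CSW polynomial.

Diagrams of isotopic links agree in $\Sk(F)$ up to a unit. Embeddings of surfaces induce linear maps, and disjoint unions give tensor products. If $F$ is a disc or a sphere, then $\Sk(F)$ is free on the empty diagram. For $k\ne0$ this is the existence of the HOMFLYPT polynomial. For $k=0$, every nonempty diagram reduces to a multiple of $\delta=0$, and no relation constrains the empty diagram. We accordingly identify $\Sk(F\sqcup S^2)$ with $\Sk(F)$.

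\subsection{A geodesic basis}\label{sec:basis}
Give each component of $F$, other than discs and spheres, a flat or hyperbolic metric with geodesic boundary. For each primitive free homotopy class $\alpha$ of oriented loops, choose a knot $K_\alpha\subset F\times[0,1]$ that projects to a geodesic in that class. If this geodesic lies in $\partial F$, push the knot slightly inward. For $p>1$, let $K_{\alpha^p}$ be a $(p,1)$-cable of $K_\alpha$ in a thin tube.

A \emph{monomial} $\mu$ is a finite multiset of nontrivial classes. Fix a total order on the classes, stack the corresponding knots in disjoint layers in this order, and let $B_\mu$ be a diagram of the result. Up to a unit, $B_\mu$ can be drawn arbitrarily close to the geodesics, with length arbitrarily close to their total length $\ell(\mu)$. A diagram has \emph{type} $(\mu,i)$ if $i$ of its components are null-homotopic and the others represent $\mu$.

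\begin{theorem}\label{thm:basis}
The diagrams $B_\mu$ form a basis of $\Sk(F)$. A diagram of type $(\mu,i)$ is congruent to $k^iB_\mu$ modulo $z$.
\end{theorem}

\begin{proof}
The second statement is immediate from the relations. For the first, we may assume that $F$ is connected and is neither a disc nor a sphere.

\emph{Spanning.} Let $V_\ell$ be the span of the diagrams of length less than $\ell$. Fix a finite transverse system of simple curves and arcs that cuts $F$ into discs, and give each member a thin band of parallel copies. By the coarea formula, a diagram of length less than $\ell$ meets some copy of each member in a number of points bounded in terms of $\ell$. Tangles in a disc with prescribed endpoints span a finitely generated module, since they reduce to descending tangles. As $R$ is Noetherian, $V_\ell$ is finitely generated.

Let $D$ have type $(\mu,i)$ and length less than $\ell$. Then $\ell(\mu)<\ell$. In nonpositive curvature, length is convex along straight-line homotopies. Hence a generic homotopy through diagrams of length less than $\ell$ takes $D$ to a diagram of the stacked link together with $i$ small circles. Follow this homotopy by Reidemeister moves and crossing changes. Each crossing change costs an element of $zV_\ell$, so $D\in RB_\mu+zV_\ell$. By Nakayama's lemma, $V_\ell$ is spanned by the $B_\mu$ with $\ell(\mu)<\ell$.

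\emph{Independence.} Let $\Lambda$ be the rational vector space on the monomials. For every $j\ge1$ we construct a function $\Phi$ from diagrams to $\Lambda\otimes R/z^j$ that satisfies all the relations and sends $B_\mu$ to $\mu$. This suffices, since $\bigcap_j z^jR=0$. For $j=1$, send a diagram of type $(\mu,i)$ to $k^i\mu$. Now suppose that $\Phi$ is given modulo $z^j$.

There is an integer $r(D)$, invariant under regular homotopy, which a right curl raises by one and a left curl lowers by one. Indeed, regular homotopy classes of loops are conjugacy classes in the fundamental group of the unit tangent bundle \cite{Sm}. The fiber class has infinite order and is central, and the centralizer of a nontrivial element of $\pi_1F$ has abelian preimage. So the fiber class permutes the lifts of each free homotopy class simply transitively, and we may choose an origin among them.

It follows that $a^{-\mathrm{wr}}b^{-r}\Phi$ is an isotopy invariant of links. Lifting its values gives a function $\Phi'$ modulo $z^{j+1}$ that satisfies every relation except possibly (S1) and (S3). Define $e\in\Lambda$ by
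\begin{equation}\label{eq:defect}
\Phi'(D_+)-\Phi'(D_-)-z\Phi'(D_0)=z^je.
\end{equation}
Replace the crossing by a double point to get a singular link $L_\times$. Each generating move for isotopy of singular links \cite{Ka} multiplies the three terms of \eqref{eq:defect} by the same unit, which is $1$ modulo $z$. Thus $e$ depends only on $L_\times$. It has two further properties.
\begin{enumerate}
\item[(a)] $e(L_{\times+})-e(L_{\times-})=e(L_{+\times})-e(L_{-\times})$. To see this, apply \eqref{eq:defect} at two crossings in either order. The terms containing a smoothing carry an extra factor of $z$ and vanish.
\item[(b)] $e(L_\times)=0$ if the double point closes a small kink. In this case the left side of \eqref{eq:defect} is $z(\delta\Phi'(D)-\Phi'(D\sqcup O))$, which vanishes because (S3) holds modulo $z^j$.
\end{enumerate}

We claim that some link invariant $u$ satisfies $u(L_+)-u(L_-)=e(L_\times)$. Let $X$ be a component of the space of smooth maps from an ordered union of circles to $F\times[0,1]$. Given a generic loop in $X$, add up $\pm e$ over its crossing changes. The codimension two events in a generic two-parameter family are a pair of double points and a cusp. By (a) and (b), the sum therefore defines a homomorphism $\pi_1X\to\Lambda$.

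Since $F$ is aspherical, $\pi_1X$ is the product of the centralizers of the components. Base $X$ at a link whose components lie in separate layers and are small circles or knots $K_\alpha$. Then each centralizer is generated by isotopies within one layer. A small circle can be dragged along any loop. If $F$ is a torus, the whole layer can be translated. Otherwise the centralizer of $\alpha^p$, with $\alpha$ primitive, is generated by $\alpha$, and we slide the tube around $K_\alpha$ once along itself. Isotopies have no crossing changes, so the homomorphism is zero. This defines $u$ on ordered links, and averaging over the orderings proves the claim.

The function $\Phi=\Phi'-z^ju$ now satisfies (S1) modulo $z^{j+1}$. We remain free to add to it $z^j$ times any function of the type. Use this freedom to arrange that $\Phi(B_\mu\sqcup O^i)=\delta^i\mu$. The quantity $z^{-j}(\Phi(D\sqcup O)-\delta\Phi(D))\in\Lambda$ is unchanged by Reidemeister moves and, by (S1), by crossing changes in $D$. It vanishes for $D=B_\mu\sqcup O^i$, so it always vanishes. The orientation of $O$ does not matter, because $b\delta=\delta$. This proves (S3) and completes the induction.
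\end{proof}

\subsection{Cutting along a curve}\label{sec:cut}
Let $\Sigma$ be closed, and let $c$ be a simple closed curve that is \emph{essential}, meaning that it bounds no disc. Write $\Sigma\smallsetminus c$ for the compact surface obtained by cutting along $c$, and $\Sigma_c$ for the result of capping it with two discs. An element $\xi\in\Sk(\Sigma)$ \emph{misses} $c$ if it lies in the image of $\Sk(\Sigma\smallsetminus c)$. The \emph{support} of $\xi$ is the finite set of classes that occur in its monomials.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item The element $\xi$ misses $c$ if and only if every class in its support has geometric intersection number zero with $c$. In particular, the elements that miss $c$ form a direct summand.
\item If $\eta\in\Sk(\Sigma\smallsetminus c)$ maps to $\xi$, then the image $\xi_c$ of $\eta$ in $\Sk(\Sigma_c)$ depends only on $\xi$.
\end{enumerate}
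\end{lemma}

\begin{proof}
Take $c$ to be geodesic. The nontrivial classes of $\Sigma\smallsetminus c$ map onto those of $\Sigma$ that have intersection number zero with $c$. This map is injective, except that a power of $c$ may have one preimage on each side of $c$. Build the basis of $\Sk(\Sigma\smallsetminus c)$ from the same knots as the basis of $\Sk(\Sigma)$. Then (1) follows from Theorem \ref{thm:basis}.

Draw the knots $K_{c^j}$ in an annulus about $c$ that is disjoint from the rest of the diagram. The kernel of $\Sk(\Sigma\smallsetminus c)\to\Sk(\Sigma)$ is spanned by differences of basis diagrams related by sliding such knots across $c$. In $\Sigma_c$, each of these knots lies in a disc. It contributes a scalar, namely its value on the sphere obtained by capping both ends of the annulus. This scalar is the same on the two sides of $c$, which proves (2).
\end{proof}

\section{Lower bounds on the virtual genus}\label{sec:core}

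Section \ref{sec:unique} proves an analogue of Kuperberg's theorem for skein elements. The genus bound is deduced in Section \ref{sec:bound}, and compared with two other bounds in Section \ref{sec:flat}.

\subsection{The core of a skein element}\label{sec:unique}
Consider pairs $(\Sigma,\xi)$ with $\Sigma$ closed and $\xi\in\Sk(\Sigma)$. We take them up to orientation-preserving homeomorphism, multiplication of $\xi$ by units, and deletion of spheres. If $\xi$ misses an essential curve $c$, the passage from $(\Sigma,\xi)$ to $(\Sigma_c,\xi_c)$ is a \emph{compression}. If no compression is possible, then $\xi$ \emph{fills}. This is a property of the whole element: the sum of a meridian and a longitude fills the torus, although neither summand does.

\begin{lemma}\label{lem:sub}
Let $F\subset\Sigma$ be a subsurface, and let $\widehat F$ be $F$ with its boundary capped by discs. Suppose that $\eta\in\Sk(F)$ has images $\xi\in\Sk(\Sigma)$ and $\widehat\eta\in\Sk(\widehat F)$. Then a possibly empty sequence of compressions takes $(\Sigma,\xi)$ to $(\widehat F,\widehat\eta)$.
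\end{lemma}

\begin{proof}
Cut and cap along the curves of $\partial F$, one at a time. If the current curve is essential, this is a compression. If it bounds a disc, a sphere splits off and the pair is unchanged, because a diagram has the same scalar value in a disc as on a sphere. At the end we have $\widehat F$ together with components that carry the empty diagram. These can be compressed to spheres.
\end{proof}

\begin{theorem}\label{thm:core}
Every sequence of compressions terminates. All maximal sequences starting from $(\Sigma,\xi)$ end at the same pair, called the \emph{core} of $(\Sigma,\xi)$.
\end{theorem}

\begin{proof}
A compression lowers the sum of $2g_i-1$ over the components of positive genus $g_i$. This gives termination. By Newman's diamond lemma, it remains to show that two compressions, along non-isotopic curves $c$ and $c'$, can be continued to a common pair.

Take $c$ and $c'$ geodesic. By Lemma \ref{lem:cut}(1), each geodesic in the support of $\xi$ is disjoint from $c\cup c'$ or parallel to one of these curves. In the second case $c$ and $c'$ are disjoint, and the geodesic can be pushed off both. Hence $\xi$ comes from some $\eta\in\Sk(F)$, where $F$ is the complement of a regular neighborhood of $c\cup c'$. By Lemma \ref{lem:cut}(2), both $\xi_c$ and $\xi_{c'}$ are images of $\eta$. By Lemma \ref{lem:sub}, both pairs compress to $(\widehat F,\widehat\eta)$.
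\end{proof}

\subsection{The bound}\label{sec:bound}
For a diagram $D$ of $L$ on $\Sigma$, let $\gamma_k(L)$ be the genus of the core of $(\Sigma,D)$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every integer $k$, the core of $(\Sigma,D)$ is a computable invariant of the virtual link $L$, and $\gamma_k(L)\le\vg(L)$. If $\beta$ is any function of pairs that is unchanged by compression and satisfies $\beta(\Sigma,\xi)\le g(\Sigma)$, then $\beta(\Sigma,D)\le\gamma_k(L)$.
\end{theorem}

\begin{proof}
Reidemeister moves and homeomorphisms do not change the pair. If two surfaces differ by a handle that misses $D$, they contain a common subsurface $F\supset D$. Both pairs then compress to $(\widehat F,D)$ by Lemma \ref{lem:sub}, so they have the same core by Theorem \ref{thm:core}. Thus the core is an invariant of $L$. We may compute it from a diagram of least genus, and compressions do not raise the genus. This proves the inequality. The statement about $\beta$ follows by evaluating $\beta$ on the core.

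The expansion of a diagram in the basis $B_\mu$ exists and is finite, so it can be found by enumerating the consequences of the relations. Put the curves of its support in minimal position. If the complement is a union of discs, the element fills. Otherwise we find a curve $c$ as in Lemma \ref{lem:cut}, compress, and repeat.
\end{proof}

\subsection{The flat genus and the surface bracket}\label{sec:flat}
The \emph{flat genus} of $L$ is the least virtual genus of a link obtained from $L$ by crossing changes. A set of loops \emph{fills} $\Sigma$ if every essential simple closed curve has positive intersection number with one of them.

\begin{proposition}\label{prop:flat}
If the components of $D$ are homotopically nontrivial and fill $\Sigma$, then $\gamma_k(L)=\vg(L)=g(\Sigma)$ for every $k$. If $k\ne0$, then $\gamma_k(L)$ is at least the flat genus for every $L$.
\end{proposition}

\begin{proof}
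In the first case $D\equiv B_\mu$ modulo $z$, so $\mu$ lies in the support and the class of $D$ fills.

Now let $k\ne0$. Suppose that $\xi\equiv D'$ modulo $z$ for some diagram $D'$, and that $\xi$ misses $c$. By Theorem \ref{thm:basis}, the nontrivial components of $D'$ lie in the support of $\xi$. So $D'$ is homotopic to a diagram $D''$ disjoint from $c$. The element $\xi-D''$ is divisible by $z$, and it is divisible within the direct summand of elements that miss $c$. Hence $\xi_c\equiv D''$ modulo $z$. By induction, the core surface, together with some spheres, carries a diagram of the flat link underlying $L$.
\end{proof}

\begin{remark}
For $q=-A^2$, the normalized surface bracket $(-A)^{\mathrm{wr}(D)}\langle D\rangle_\Sigma$ satisfies the relations of $\mathcal S_2(\Sigma)$. If the class of $D$ misses $c$, then so does every state that survives in the bracket. Hence $\gamma_2(L)=g(\Sigma)$ whenever the surviving state curves fill $\Sigma$.
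\end{remark}

\section{Prismatic polynomials and the symplectic rank}\label{sec:poly}

We now compare $\gamma_k$ with polynomial bounds. Section \ref{sec:red} corrects the symplectic rank, and Section \ref{sec:alt} removes the puncture when $|k|\le1$. The polynomials of \cite{CDP} are discussed in Section \ref{sec:torus}.

\subsection{The reduced symplectic rank}\label{sec:red}
Let $H$ be a real vector space with an alternating form, and let $f=\sum r_hx^h$ be a finite sum with $h\in H$ and $r_h\in R$. Let $W(f)$ be the span of the differences of the exponents of $f$. Following \cite{CSW}, $\rk(f)$ is the rank of the form on $W(f)$.

Suppose that $W(f)$ has a nonzero radical. Translate the exponents into $W(f)$, project them to the quotient by the radical, and collect terms. Cancellation may create a new radical, in which case we repeat the process. The dimension drops at each step. The symplectic rank of the final polynomial is the \emph{reduced symplectic rank} $\rrk(f)$. If $\rk(f)=\dim H$, then $\rrk(f)=\rk(f)$.

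\begin{lemma}\label{lem:red}
If a linear map $\lambda:H\to H'$ preserves the forms, then $\rrk(\lambda f)=\rrk(f)$.
\end{lemma}

\begin{proof}
Translate the exponents into $W=W(f)$, and use induction on $\dim W$. If $\lambda|_W$ is injective, there is nothing to prove. Otherwise its kernel lies in the radical of $W$. The projection $p$ to the quotient by the radical therefore factors as $p'\lambda$, where $p'$ preserves the forms. Since $\dim W(\lambda f)<\dim W$, induction gives $\rrk(\lambda f)=\rrk(p'\lambda f)=\rrk(pf)=\rrk(f)$.
\end{proof}

\subsection{Polynomials without a base point}\label{sec:alt}
Let $|k|\le1$ and $N=m+n\ge1$. Choose alternating signs $\epsilon_1,\dots,\epsilon_N$ with sum $k$, taking $\epsilon_N=1$ if $k=0$. Call the label $i$ \emph{odd} if $\epsilon_i=-1$.

A \emph{state} of a diagram $D$ on $F$ labels each edge by one of $1,\dots,N$. Draw a crossing with both strands pointing upward, and with incoming labels $i$ on the left and $j$ on the right. If $i\ne j$, the labels may \emph{pass} along the strands, with weight $1$. They may also \emph{turn}, so that $i$ stays on the left and $j$ on the right. The weight of a turn at a positive or negative crossing is
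\[
w_+(i,j)=\begin{cases}z&i<j,\\ \epsilon_iq^{\epsilon_i}&i=j,\\0&i>j,\end{cases}
\qquad w_-(i,j)=w_+(i,j)-z.
\]
A state splits $D$ into closed curves of constant label. Each curve $C$ with an odd label contributes a further factor $-x^{[C]}$. Let $P^{m|n}_D\in R[H_1(F)]$ be the sum over all states.

Expanding the Alexander determinant in exterior powers, as in \cite{JKS} and \cite[Section 5]{CDP}, gives this sum for $N=2$, up to a unit and a rescaling of the variables by powers of $q$. So $P^{1|1}_D$ and the CSW polynomial have the same exponents, up to translation and sign.

\begin{lemma}\label{lem:P}
The state sum defines linear maps $\Sk(F)\to R[H_1(F)]$ that commute with embeddings of surfaces.
\end{lemma}

\begin{proof}
Compatibility with embeddings is clear, as are (S1) and (S3). A positive right curl on a strand labeled $i$ contributes
\[
\sum_l\epsilon_lw_+(i,l)=q^{\epsilon_i}+z\sum_{l>i}\epsilon_l=q^{\epsilon_N}.
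\]
A positive left curl contributes $q^{\epsilon_1}$ in the same way. Together with (S1) and (S3), this gives (S2).

The state sum is the contraction, in super vector spaces, of the $R$-matrix of $U_q(\gl(m|n))$ and its inverse. This matrix satisfies the Yang--Baxter equation for any ordering of the parities \cite{PS}. The braid-like second and third moves follow. The remaining third moves are consequences of these and the antiparallel second move, which we check directly.

Suppose that the bigon runs clockwise. Let $i$ and $j$ be the outer labels entering the positive and negative crossings. If $i\ne j$, passing at both crossings gives the required term, with weight $1$. It is impossible to pass at exactly one crossing. Turning at both has total weight $\sum_l\epsilon_lw_+(i,l)w_-(j,l)$. For $i=j$ this is $\epsilon_i$, which compensates for the change by one in the number of closed curves. For $i>j$ it is zero. For $i<j$ it equals
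\[
z\Big(q^{-\epsilon_j}-q^{\epsilon_i}-z\sum_{i<l<j}\epsilon_l\Big),
\]
which vanishes because the signs alternate. A counterclockwise bigon gives the same sums.
\end{proof}

\begin{theorem}\label{thm:poly}
For $|m-n|\le1$ and every diagram $D$ of $L$ on a closed surface,
\[
\rrk(P^{m|n}_D)\le2\gamma_{m-n}(L)\le2\,\vg(L).
\]
\end{theorem}

\begin{proof}
Suppose that $\xi$ comes from $\eta\in\Sk(\Sigma\smallsetminus c)$. By Lemma \ref{lem:P}, the polynomials of $\xi$ and $\xi_c$ are images of the polynomial of $\eta$ under maps that preserve intersection forms. By Lemma \ref{lem:red}, they have the same reduced rank. Now apply Theorem \ref{thm:main} with $\beta$ equal to half the reduced rank.
\end{proof}

\subsection{The polynomials $f^{m|n}$}\label{sec:torus}
We recall what is needed from \cite[Sections 4.3 and 6]{CDP}. The polynomial $f^{m|n}_D$ is computed in a planar immersion of $\Sigma\smallsetminus\{\infty\}$. It is a sum over states as above, but with $1,\dots,m$ even and $m+1,\dots,m+n$ odd. There are also extra powers of $q$, which come from rotation numbers and virtual crossings in the plane.

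A state of nonzero weight contributes $\pm q^ez^sx^h$. Here $s$ counts the turns of distinct labels, and $h$ is the homology class of the odd edges. The sign depends only on the parities of the labels and the positions of these turns. The conventions may differ from ours by $q\mapsto q^{-1}$ and $h\mapsto-h$, which do not affect ranks. In \cite{CDP} the exponents themselves are used to span $W$, and the arguments below apply to either definition.

\begin{proposition}\label{prop:torus}
If $\Sigma$ is a torus, then $\rk(f^{m|n}_D)\le2\gamma_{m-n}(L)$.
\end{proposition}

\begin{proof}
On a torus, moving a strand across $\infty$ does not change the polynomial \cite[Example 6.1.2]{CDP}. After its writhe normalization is removed, $f^{m|n}$ therefore satisfies the relations of Section \ref{sec:def} with $b=1$. Multiply it by $b^{r(D)}$, where $r$ is the rotation number in a flat metric. This number is preserved by oriented smoothing, so we obtain a linear map on $\Sk(\Sigma)$.

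If $\gamma_k(L)=1$, there is nothing to prove. If $\gamma_k(L)=0$, the class of $D$ is a combination of diagrams in one annulus. All exponents are then multiples of the core of that annulus, and the rank is zero.
\end{proof}

\section{Examples \& Applications}\label{sec:ex}

The first two examples show that both corrections to \eqref{eq:cdp} are needed. The rest of the section concerns the strength of the new bound.

\subsection{A two-crossing counterexample}\label{sec:counter}
Take an essential simple closed curve on a torus, and an arc joining its two sides. Push a finger of the curve along the arc and over the curve. The resulting diagram $D$ of the virtual unknot has two crossings. It has two faces, a braid-like bigon and an outer disc, and two \emph{outer} edges that do not border the bigon. Form a surface $\Sigma$ of genus two by adding a handle with one foot in each face. Further handles may be added in the outer face.

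\begin{proposition}\label{prop:false}
For all $m,n\ge1$, this diagram has $\rk(f^{m|n}_D)\ge2$, although $\vg(L)=0$.
\end{proposition}

\begin{proof}
Since $D$ is a knot, the outer edges join the top left of the bigon tangle to its bottom right, and the top right to the bottom left. Besides the constant labelings, there are exactly two states for each pair of distinct labels. Each has one pass and one turn. They put the larger label on the same outer edge, and on opposite sides of the bigon.

Let $u$ and $u'$ be the classes of the cycles formed by this outer edge and the two sides of the bigon. Then $u\cdot[D]=u'\cdot[D]=\pm1$. The difference $u-u'$ is the class of the boundary of the bigon, which is nonzero because of the handle. So $0$, $[D]$, $u$ and $u'$ are distinct.

The exponent $u$ arises from one state for each pair of an even and an odd label. These states all have the same sign, so its coefficient is nonzero. At $q=1$ only the constant labelings survive, and the coefficients of $x^0$ and $x^{[D]}$ are $\pm m$ and $\pm n$. Hence $W$ contains $u$ and $[D]$.
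\end{proof}

The same states give
\[
P^{1|1}_D=1-x^{[D]}\pm z(x^u-x^{u'}).
\]
Thus \cite[Corollary 6.2]{CSW}, and with it \cite[Theorem 6.1]{CSW}, also fails for non-minimal representatives. The proof given there assumes that all destabilizations can be made along disjoint curves at once. Here the second becomes possible only after the handle is removed. The reduced rank accounts for this: the radical is spanned by $u-u'$, and dividing by it leaves $1-x^{[D]}$, of rank zero.

\subsection{Dependence on the base point}
Use the same diagram in genus two, but put both feet of the handle in the outer face. Now $u=u'$, and $D$ is isotopic in $\Sigma\times[0,1]$ to a simple closed curve. If $\infty$ lies in the outer face, the two states for each pair of labels cancel.

Moving $\infty$ into the bigon inserts two virtual curls on one of its sides \cite[Example 6.1.3]{CDP}. This multiplies the weight of a state by $\kappa_i^{\pm2}$, where $i$ is the label on that side and $\kappa_i$ is its cap coefficient. For $\gl(2|1)$ these coefficients are $(1,q^2,-q^2)$. The states for the pair $\{2,3\}$ still cancel, but those for $\{1,3\}$ do not. So $f^{2|1}_D$ has exponents $0$, $u$ and $[D]$, and even its reduced rank is $2$. This contradicts \cite[Lemma 6.3.2]{CDP}, and it is the reason for reordering the basis in Section \ref{sec:alt}.

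\subsection{An unbounded gap}
On a surface of genus $g\ge2$, choose two separating simple closed curves $A$ and $B$ that together fill. For example, $B$ may be the image of an essential separating curve $A$ under a high power of a pseudo-Anosov map. Let $D$ be the diagram in which $A$ always passes over $B$.

\begin{proposition}\label{prop:gap}
This link has $\gamma_k(L)=\vg(L)=g$ for every $k$, while $\rk(f^{m|n}_D)=0$ for all $m,n\ge1$.
\end{proposition}

\begin{proof}
The first statement is Proposition \ref{prop:flat}. For the second, note that a turn of distinct labels always changes the label on the overpass in the same direction, whatever the sign of the crossing. The label along $A$ is therefore monotone, and hence constant. It follows that the label along $B$ is constant too. Both curves are null-homologous, so every state has exponent $0$.
\end{proof}

\subsection{Alternating links and positive knots}
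Alternating diagrams are already known to realize the virtual genus (see Boden--Karimi \cite{BK}). We show that the $\gl(1|1)$ bound detects this, and that the same holds for positive knots. The proof reads the Alexander matrix as a random walk, as in Lin--Tian--Wang \cite{LTW}.

\begin{proposition}
Let $D$ be a diagram on a connected surface $\Sigma$, all of whose faces are discs. Suppose that $D$ is alternating, or that it is a knot diagram with only positive crossings. Then $\rk(P^{1|1}_D)=2g(\Sigma)$, and so $\gamma_0(L)=\vg(L)=g(\Sigma)$.
\end{proposition}

\begin{proof}
Assume $g(\Sigma)\ge1$. The CSW polynomial $\Delta$ is the determinant of the linearized Wirtinger relations $v'=tv+(1-t)o$. Here $o$ is the overpass, $v$ and $v'$ are the underpasses, and each term carries a monomial in $x$ that records its path in $\Sigma$. In the positive case, fix $0<t<1$ and solve each relation for $v'$. In the alternating case, fix $t<0$ and solve for $o$. In both cases each arc is solved for exactly once. So $\Delta$ is a nonzero monomial multiple of $\det(I-M(x))$, where $M(1)$ is a stochastic matrix.

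Consider the directed graph of $M$. In the alternating case it is $D$ itself, with each edge directed from its undercrossing to its overcrossing. Every vertex has equal in-degree and out-degree. In the positive case it contains a directed cycle running along the whole knot, and for each crossing a directed cycle running along one of the two halves of the knot. In both cases the graph is strongly connected, and its directed cycles span $H_1(D;\mathbb R)$. As the faces are discs, they also span $H_1(\Sigma;\mathbb R)$.

Let $\psi\in H^1(\Sigma;\mathbb R)$ be constant on the exponents of $\Delta$, and obtain $M_s$ from $M$ by substituting $e^{s\psi(h)}$ for $x^h$. Then $\det(I-M_s)$ is a multiple of $\det(I-M_0)=0$. The Perron eigenvalue $\lambda(s)$ of $M_s$ is simple and real analytic, and $\lambda(0)=1$. Hence $\lambda(s)=1$ for all $s$. For a directed cycle $C$ with $l$ edges, $\lambda(s)^l$ is at least a positive constant times $e^{s\psi(C)}$. This forces $\psi(C)=0$, so $\psi=0$. Therefore $W(\Delta)=H_1(\Sigma;\mathbb R)$, and Theorem \ref{thm:poly} completes the proof.
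\end{proof}

\subsection{Limits of the method}
The last example uses a theorem of Silver and Williams \cite{SW}: a satellite whose pattern does not lie in a ball has the same virtual genus as its companion.

\begin{proposition}
If $|k|\le1$, there are virtual knots of every virtual genus with $\gamma_k=0$.
\end{proposition}

\begin{proof}
Two-string tangles whose endpoints alternate in orientation are spanned by the horizontal and vertical crossingless tangles $E_0$ and $E_\infty$. We find a tangle $T$ whose skein class is a unit times $E_0$, and a knot $J$ in a solid torus $V$ with two properties: $J$ does not lie in a ball, and replacing $T$ by $E_0$ makes $J$ bound a disc in $V$. Any satellite with pattern $J$ then has the skein class of a small circle, up to a unit, and the proposition follows.

Let $k=0$, and let $T$ consist of two parallel strands tied in a trefoil with framing zero. Its two closures have Conway polynomials $1$ and $0$, like those of $E_0$. Hence $T$ is a unit times $E_0$. Let $J$ be one component of the Bing double of the trefoil, and let $V$ be the exterior of the other. Replacing $T$ by $E_0$ gives the unlink. The Bing double itself is not split, since its exterior is the union of the exteriors of the trefoil and the Borromean rings along an incompressible torus.

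Let $k=\pm1$, so that $\delta=\pm1$. Adding a horizontal or vertical full twist with positive crossings acts by
\[
X:\ E_0\mapsto E_0+zaE_\infty,\quad E_\infty\mapsto a^2E_\infty;\qquad
Y:\ E_0\mapsto a^2E_0,\quad E_\infty\mapsto E_\infty+zaE_0.
\]
Both maps fix $E_0-\delta E_\infty$, so they generate a metabelian group. On the fractions of rational tangles, however, they act through Sanov's free subgroup of $SL_2(\mathbb Z)$, in which the stabilizer of $0$ is generated by $Y$. Apply a nontrivial element of the second derived subgroup of this free group to $E_0$. The result is a rational tangle $T$ with fraction $p/r\ne0$ and skein class $E_0$. Let $J$ be its vertical closure around $V$. Together with a meridian of $V$, it forms the Montesinos link with fractions $1/2$, $-1/2$ and $\pm p/r$. This link has determinant $4|p|\ne0$, so it is not split.
\end{proof}

\end{document}
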